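# Cluster-Exact Groundstates of Slightly Perturbed Spin Glasses in Almost Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a cluster algorithm with a proven accuracy for Ising spin glasses in two and three dimensions. For every realization of bounded couplings, arbitrary fields and any fixed $\epsilon>0$, it needs time $N^{1+o(1)}$ for $N$ spins. With high probability it returns an exact groundstate of a system whose couplings each differ from the given ones by $\epsilon$. No cluster of any size or shape can then lower the energy by more than $2\epsilon$ per unit of its surface, whereas the error of earlier approximation schemes is proportional to the volume. For the 3d $\pm J$ model it follows that the minimum number of unsatisfied bonds can be approximated to any relative accuracy in almost linear time.

---

Finding a groundstate of an Ising spin glass is NP-hard in three dimensions, and in two dimensions with a field [1]. The methods in use include matching for planar systems without field [2], exact algorithms of exponential cost [3], and heuristics. Among the latter is Hartmann's cluster-exact approximation (CEA) [4], which repeatedly optimizes an unfrustrated cluster. CEA has an empirically cubic running time and no error bound. Its estimate $-1.766(2)$ for the energy density of the 3d $\pm J$ model was later corrected to $-1.7876(3)$ [5]. Cutting the lattice into blocks does give an error bound [6], but one proportional to the volume. In this letter we keep the plan of CEA, an exact optimization over a random family of cluster flips. We choose the family so that it approximates every cluster, up to an error proportional to the cluster's surface.

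We consider

$$H(\sigma)=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j-\sum_iB_i\sigma_i,\qquad \sigma_i=\pm1, \tag{1}$$

on a periodic simple cubic lattice with $N=L^d$ sites, $L\ge4$ and $d=2,3$. The couplings satisfy $|J_{ij}|\le1$ and the fields are arbitrary. Time is counted in arithmetic operations and comparisons.

A *cluster* is any set $D$ of sites, connected or not. Its surface $A(D)$ is the number of bonds with exactly one end in $D$. The cluster on which two configurations differ has surface

$$A(\sigma,\rho)=\tfrac12\sum_{\langle ij\rangle}(1-\sigma_i\sigma_j\rho_i\rho_j), \tag{2}$$

and this quantity obeys the triangle inequality.

**Theorem.** *Let $0<\epsilon\le1/2$. For every realization and every starting configuration, the algorithm below returns, with probability at least $1-1/N$, a configuration $\sigma$ with*

$$H(\sigma)\le H(\rho)+2\epsilon A(\sigma,\rho)\qquad\text{for all }\rho. \tag{3}$$

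*With $\alpha=1/2$ (2d) or $\alpha=5/6$ (3d), its running time is*

$$N\exp\Big(O\big(\epsilon^{1-d}(\log N)^{\alpha}\log(\epsilon^{-1}\log N)\big)\Big). \tag{4}$$

*A deterministic version takes at most $N$ times longer.*

By (2), property (3) says precisely that $\sigma$ is an exact groundstate for the couplings $J_{ij}+\epsilon\sigma_i\sigma_j$ and the unchanged fields.

We may assume $|B_i|\le13$. For couplings of size at most 2, a field of size 13 or more fixes its spin in every groundstate. Reducing such a field to $\pm13$ therefore leaves the groundstates unchanged.

The idea is to divide the lattice into a hierarchy of flat walls and to allow only a short list of flip patterns on each wall. The best combination of patterns can then be found exactly, with or without frustration. The randomly shifted hierarchy and the clearing of crowded regions are taken from Arora's scheme for the travelling salesman problem [7]. A tour meets a wall in points, but the surface of a 3d cluster meets it in curves. The main task is to describe these curves with $o(\log N)$ bits.

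The walls are constructed as follows. Choose an origin uniformly at random, so that the sites get coordinates $0\le z_\mu<L$, $\mu=1,\dots,d$. Let $h=\lceil\log_2L\rceil$. For $0<c<L$ let $v(c)$ be the exponent of the largest power of two dividing $c$, and put $v(0)=h$.

The *layer* $z_\mu=c$ has *level* $k=v(c)$. We identify its sites with the pixels $y+[0,1)^{d-1}$, where $y$ collects the other coordinates. We divide $\mathbb R^{d-1}$ into *tiles* of side $s_k=2^{k+1}$, with corners in $s_k\mathbb Z^{d-1}$. Each site is assigned to the layer of highest level through it, with ties going to the smallest $\mu$. A *wall* consists of the sites which are assigned to one layer and lie in one of its tiles. The walls partition the lattice.

The patterns depend on an accuracy $0<\delta\le1/2$ through

$$K=\lceil1/\delta\rceil+4,\qquad m=\lceil\sqrt{h+1}/\delta\rceil,\qquad w=\lceil(h+1)/\delta\rceil .$$

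For a tile $Q$ of side $s$ we use the grid $(s/w)\mathbb Z^{d-1}$ to define *shapes*.

- In 3d, let $3Q$ be the closed square formed by $Q$ and its eight neighbours. A shape is a polygonal subset of $Q$ whose boundary in the interior of $Q$ is the sum modulo 2 of at most $18(K+4)m$ segments joining grid points of $3Q$.
- In 2d, a shape is a union of intervals in $Q$ with at most $K$ endpoints in the interior of $Q$, all on the grid.

A shape selects the pixels of which it covers more than half. These pixel sets and their complements are the *allowed patterns*. The segments or endpoints determine a shape up to complement. Hence a tile has at most $M$ allowed patterns, where $M=4((3w+1)^4+1)^{18(K+4)m}$ in 3d and $M=4w^K$ in 2d. In both cases

$$\log M=O\big(\delta^{1-d}\,h^{(d-2)/2}\log(h/\delta)\big). \tag{5}$$

A set of segments bounds a shape exactly if an even number of them ends at each interior point of $Q$. The covered area of a pixel can be computed in time polynomial in the number of segments. So the lists for all walls are produced in time $NM^{O(1)}$.

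A cluster is *admissible* if it agrees with an allowed pattern on every wall. The empty cluster is admissible, and so is the complement of an admissible cluster.

A run consists of $n$ stages of $t$ steps. Each step flips an admissible cluster and is charged a price $\lambda$ per unit of surface. The price rises from stage to stage. The parameters are

$$n=\lceil(\log N)^{1-\alpha}\rceil,\quad \eta=\frac{\epsilon}{n},\quad \delta=\frac{\eta}{144000},\quad t=\Big\lfloor\Big(\frac{32N}{\eta}\Big)^{1/n}\Big\rfloor+1,\quad b=\lceil\log_2(ntN)\rceil .$$

```
algorithm step(τ, λ)
begin
    for b independent random origins do
        among the configurations obtained from τ by flipping an
        admissible cluster, find one minimizing H(σ) + λ A(σ,τ);
    return the best of these b configurations;
end;

algorithm run(τ)
begin
    for p ← 1 to n do
    begin
        τ_0 ← τ;
        for j ← 1 to t do τ_j ← step(τ_{j-1}, (2p-1)η);
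        τ ← τ_j, for an index j minimizing A(τ_{j-1}, τ_j);
    end;
    return τ;
end;
```

Up to a constant, the function minimized in a step has the form (1), with couplings $J_{ij}+\frac\lambda2\tau_i\tau_j$. We first show that the minimization can be done exactly.

**Lemma 1.** *For any Hamiltonian of the form (1), any $\tau$ and any origin, the best admissible flip can be found in time $NM^{O(1)}$.*

*Proof.* For $k\le h$, a *$k$-cell* is a nonempty set of sites given by $j_\mu2^k<z_\mu<(j_\mu+1)2^k$ for all $\mu$, with integers $j_\mu$. There are no 0-cells. Removing the $d$ walls of level $h$ leaves the single $h$-cell. A $(k+1)$-cell splits into at most $d$ walls of level $k$ and at most $2^d$ $k$-cells. No bond joins two of these subcells.

Consider the outside neighbours of a $k$-cell across one face. They share a coordinate with $v\ge k$; at the periodic boundary this coordinate is 0. Their other coordinates have $v<k$ and lie in fixed dyadic intervals of length $2^k$. They therefore belong to a single wall. So a cell touches at most $2d$ outside walls. A wall touched by a subcell either touches the parent cell or lies inside it.

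For each cell and each choice of patterns on its outside walls, we store the minimum of the energy terms involving a spin of the cell. The tables are filled from small cells to large ones. For one entry, try the at most $M^d$ choices on the walls which split the cell. For each choice, add the stored values of the subcells and the remaining terms, all of which involve a spin of these walls. Finally, try all choices on the walls of level $h$ and trace back the minimizers.

There are $O(N)$ cells and each site lies in one wall. The cost, given the lists, is $O(NM^{3d})$. ∎

Next we show that every cluster is close to an admissible one. A given layer receives level $k$ with probability of order $1/s_k$, so the errors of all levels must be added with this weight. Their sum stays small because each simplification of a curve is paid for by the length it removes. The Pythagorean estimate used for this is familiar from Jones's work on rectifiable curves [8].

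**Lemma 2.** *Let $X$ be a finite union of pixels whose boundary has length $\ell$ (3d) or consists of $\ell$ points (2d). Let $f_k$ be the least number of pixels which must be changed to make $X$ an allowed pattern in every tile of side $s_k$. Then*

$$\sum_{k=0}^h\frac{f_k}{s_k}\le36\,\delta\ell .$$

*Proof.* We begin with 3d. Write $|\cdot|$ for area and $\triangle$ for symmetric difference, and ignore sets of area zero. The boundary of a bounded polygonal set has even degree at each vertex, so it splits into closed curves without common edges. Conversely, closed polygonal curves enclose a bounded set by the even-odd rule. This set lies in their convex hull, and adding curves modulo 2 corresponds to $\triangle$.

Starting from $R_{-1}=X$, we construct sets $R_k'$, $R_k$ and $T_k$ for $k=0,\dots,h$. Let $\ell_k'$ and $\ell_k$ be the boundary lengths of $R'_k$ and $R_k$, with $\ell_{-1}=\ell$. They will satisfy $\ell_{k-1}\ge\ell_k'\ge\ell_k$. At level $k$ put $s=s_k$, $r=s/m$ and $g=s/w$, so that $g\le r\le s/2$.

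*(a) Clearing.* Call a tile crowded if the boundary of $R_{k-1}$ has length more than $Ks$ in its interior. Obtain $R_k'$ by removing all crowded tiles from $R_{k-1}$. Each removal changes an area of at most $s^2$, deletes more than $Ks$ of boundary and creates at most $4s$. Hence

$$|R_k'\triangle R_{k-1}|/s\le\delta\,(\ell_{k-1}-\ell_k'). \tag{6}$$

The boundary of $R_k'$ has length at most $(K+4)s$ in every closed tile.

*(b) Straightening.* Split the boundary of $R_k'$ into closed curves. Cut each curve longer than $r$ into pieces of length between $r/2$ and $r$, and replace each piece by its chord. Delete the other curves; in the next estimate each of them counts as one piece with a chord of length zero. Let $R_k$ be the set enclosed by the chords.

A piece of length $u\le r$ with a chord of length $c$ lies in the ellipse of major axis $u$ whose foci are its endpoints. So piece and chord enclose an area of at most

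$$\tfrac\pi4\,u\sqrt{u^2-c^2}\le2r\sqrt{u(u-c)} .$$

We have $\sum u=\ell_k'\le\ell$ and $\sum c\ge\ell_k$. The Cauchy–Schwarz inequality gives

$$|R_k\triangle R_k'|/s\le\frac2m\sqrt{\ell\,(\ell_k'-\ell_k)} . \tag{7}$$

*(c) Rounding.* Move each endpoint of a chord to a nearest point of $g\mathbb Z^2$, and let $T_k$ be the set now enclosed. The next level starts from $R_k$, not from $T_k$.

A chord and its rounded copy span a quadrilateral within distance $g$ of the chord. It encloses an area of at most $2gr+\pi g^2\le6gr$. These quadrilaterals add up modulo 2 to the boundary of $T_k\triangle R_k$, and there are at most $2\ell/r$ of them. Thus

$$|T_k\triangle R_k|/s\le12\,\ell/w . \tag{8}$$

Suppose that a rounded chord meets a tile $Q$. Its piece lies within distance $r+g\le s$ of $Q$, so the piece and the rounded endpoints lie in $3Q$. By (a), at most $9(K+4)s/(r/2)=18(K+4)m$ pieces of length at least $r/2$ lie there. Hence $T_k\cap Q$ is a shape. Each pixel at which its pattern differs from $X$ contributes at least $1/2$ to $|X\triangle T_k|$. Therefore $f_k\le2|X\triangle T_k|$.

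We now sum over the levels. All the decreases in length together are at most $\ell$. So (6), (7) and Cauchy–Schwarz give

$$\sum_k\frac{|R_k\triangle R_{k-1}|}{s_k}\le\delta\ell+\frac{2\sqrt{h+1}}{m}\,\ell\le3\delta\ell .$$

Since $|X\triangle R_k|\le\sum_{j\le k}|R_j\triangle R_{j-1}|$ and $\sum_{k\ge j}1/s_k\le2/s_j$, we get $\sum_k|X\triangle R_k|/s_k\le6\delta\ell$. The sum of (8) over the levels is at most $12\delta\ell$. Together these give $\sum_kf_k/s_k\le2(6+12)\delta\ell$.

In 2d, area is replaced by length and boundary length by the number of endpoints. A tile is crowded if its interior contains more than $K$ endpoints. Clearing it creates at most two, so (6) holds. Straightening is omitted. Rounding the endpoints changes a length of at most $g\ell$, so (8) holds, and it leaves a shape in each tile. The summation is the same. ∎

The square root in (7) is what makes the method efficient. Bounding the area of each piece by $r^2$ would require $m$ of order $h/\delta$, and $M$ would no longer be $N^{o(1)}$.

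**Lemma 3.** *For every cluster $D$, the expected number of sites which must be added or removed to make $D$ admissible is at most $1440\,\delta A(D)$.*

*Proof.* Write $A=A(D)$. Passing to the complement if necessary, assume $|D|\le N/2$.

A unit translation along an axis changes $D$ in as many sites as $D$ has surface bonds along that axis. So any translation changes it in at most $LA/2$ sites. The average over all translations is $2|D|(1-|D|/N)\ge|D|$. Hence $|D|\le LA/2$.

For a given origin, regard $D$ as a subset of $\mathbb Z^d$, without periodicity. This adds at most two surface bonds on each lattice line meeting $D$. A line partly in $D$ had at least two already, and at most $d|D|/L$ lines lie wholly in $D$. The new surface is thus at most $2A+2d|D|/L\le5A$. Each bond lies in $d-1$ layers. So for every origin, the boundary sizes $\ell$ of the sections of $D$ by all layers add up to at most $10A$.

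Fix a layer of the lattice, and fix the components of the origin parallel to it. This determines its section $X$ and the numbers $f_k$. The coordinate of the layer is still uniform. Its level equals $k<h$ with probability at most $2^{-k}$, and equals $h$ with probability $1/L<2^{1-h}$. In both cases the probability is at most $4/s_k$.

At level $k$, all walls in this layer can be corrected by changing at most $f_k$ sites. By Lemma 2, the expected number of changes in them is at most $144\,\delta\ell$. Walls are disjoint, so the corrections do not interfere. Averaging over the parallel components and summing over the layers gives the claim. ∎

It remains to analyse a run. The argument is a finite version of the one behind Ekeland's variational principle [9].

*Proof of the Theorem.* Consider one step from $\tau$, and put $F=H+\lambda A(\cdot,\tau)$. Since $\lambda<2\epsilon\le1$, the couplings of $F$ have size at most 2. One spin flip therefore changes $F$ by at most $2(12+13)=50$.

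Let $\rho^*$ minimize $F+\eta A(\cdot,\tau)$, and apply Lemma 3 to the cluster on which $\rho^*$ and $\tau$ differ. The expected number of corrections is at most $\eta A(\rho^*,\tau)/100$. By Markov's inequality, with probability at least $1/2$ some admissible flip has $F\le F(\rho^*)+\eta A(\rho^*,\tau)$. So, except with probability $2^{-b}$, the result $\sigma$ of the step satisfies

$$H(\sigma)+\lambda A(\sigma,\tau)\le H(\rho)+(\lambda+\eta)A(\rho,\tau)\qquad\text{for all }\rho. \tag{9}$$

With probability at least $1-1/N$ this holds in all $nt$ steps. It always holds if each step tries all $N$ origins, which is the deterministic version. We assume (9) from now on.

Define the largest gain available at price $\lambda$,

$$G_\lambda(\tau)=\max_\rho\,[H(\tau)-H(\rho)-\lambda A(\rho,\tau)]\ge0 .$$

Property (3) reads $G_{2\epsilon}(\sigma)=0$. In (9), first take $\rho=\tau$, and then use $A(\rho,\tau)\le A(\rho,\sigma)+A(\sigma,\tau)$ for general $\rho$. This gives

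$$H(\tau)-H(\sigma)\ge\lambda A(\sigma,\tau),\qquad G_{\lambda+\eta}(\sigma)\le\eta A(\sigma,\tau). \tag{10}$$

In stage $p$ we have $\lambda=(2p-1)\eta$. Put $A_j=A(\tau_{j-1},\tau_j)$ and $G=G_{2(p-1)\eta}(\tau_0)$. The first part of (10), the definition of $G$ and the triangle inequality yield

$$\lambda\sum_{j=1}^tA_j\le H(\tau_0)-H(\tau_t)\le G+(\lambda-\eta)\sum_{j=1}^tA_j .$$

So $\eta\sum_jA_j\le G$. For the index $j$ selected by the algorithm, the second part of (10) gives

$$G_{2p\eta}(\tau_j)\le\eta A_j\le G/t. \tag{11}$$

At the start $G_0\le32N$, because $|H|\le16N$. By induction, the step selected in the last stage has $\eta A_j\le32N/t^n<\eta$. As $A_j$ is an integer, it vanishes. Since $2n\eta=2\epsilon$, (11) now gives (3).

A run calls Lemma 1 $ntb$ times. We have $\log(ntb)=O((\log N)^\alpha+\log(1/\epsilon))$, and (5) gives

$$\log M=O\big(\epsilon^{1-d}\,n^{d-1}(\log N)^{(d-2)/2}\log(\epsilon^{-1}\log N)\big).$$

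In both dimensions $n^{d-1}(\log N)^{(d-2)/2}=O((\log N)^\alpha)$. This proves (4). ∎

Property (3) has three consequences for the unperturbed system. Let $\sigma^0$ be any groundstate and $e^0$ its energy density.

- **Energy.** With the link overlap $q_l=1-2A(\sigma,\sigma^0)/(dN)$,
$$H(\sigma)/N-e^0\le\epsilon\,d\,(1-q_l). \tag{12}$$
- **Exactness.** If every excited state $\rho$ lies more than $2\epsilon A(\rho,\sigma^0)$ above some groundstate $\sigma^0$, then $\sigma$ is a groundstate.
- **Frustration.** For $J_{ij}=\pm1$ and $B_i=0$, let $U$ count the unsatisfied bonds. Then $H=2U-dN$ and $A(\sigma,\sigma^0)\le U(\sigma)+U(\sigma^0)$. For every arrangement of the signs, (3) thus gives
$$U(\sigma)\le\frac{1+\epsilon}{1-\epsilon}\,U(\sigma^0). \tag{13}$$

Table 1 compares these results with the best earlier guarantees known to us. Reference [6] treats planar graphs; its entry refers to the same cutting argument applied to cubes.

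| method | guarantee | time |
|---|---|---|
| CEA [4] | none | about $N^3$ (empirical) |
| blocks [6] | energy error at most $\epsilon N$ | $N\,2^{O(\epsilon^{-2})}$ |
| semidefinite programming [10] | $U$ within a factor $O(\sqrt{\log N})$ | polynomial |
| certified algorithm [11] | exact after rescaling couplings by factors up to $O(\sqrt{\log N}\log\log N)$ | polynomial |
| this letter | exact after rescaling couplings by factors $1\pm\epsilon$; hence (12) and (13) | $N^{1+o(1)}$ at fixed $\epsilon$ |

*Table 1: Guarantees valid for every realization of the 3d $\pm J$ model.*

The results [10, 11] hold on general graphs, where a recent preprint shows that every constant factor for $U$ is NP-hard [12]. To our knowledge, (13) is the first approximation scheme for $U$ on the cubic lattice. Algorithms which solve a perturbed instance exactly are called *certified* [11]. They are also known for independent sets in planar graphs, with factor $1+\epsilon$, and for ferromagnetic Potts models, with factor 2 [13]. The perturbation used here, with the opposite sign, is that of Palassini and Young [14]. Arora's method was recently applied to the decoding of topological codes with string-like errors [15], and a single 2d step is close to that work. The contributions of this letter are the treatment of surfaces in Lemmas 2 and 3, and the staged iteration which reaches (3) in $N^{o(1)}$ steps.

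Neither CEA nor the repeated optimization of small blocks has property (3).

- For CEA, take $L$ even and partition the sites into plaquettes with couplings $1,1,1,-1/4$. Set all other couplings to zero and $B_i=-1/16$, and start with all spins up. Flipping a nonempty proper part of a plaquette costs at least $2-1/2-3/8>0$. A whole plaquette is frustrated and never lies in a CEA cluster. So CEA never moves, although reversing all spins has no surface and gains $N/8$.
- For blocks, take the ferromagnet with two flat domain walls at distance $L/2$. No flip inside a cube of side less than $L/2$ lowers the energy, since every line perpendicular to the walls retains spins of both signs. Yet $U=2L^{d-1}$, while the groundstate has $U=0$.

Regarding the time complexity, the power $\epsilon^{-2}$ in (4) is optimal in 3d under the randomized exponential time hypothesis. This hypothesis states that 3-SAT formulas with $x$ clauses cannot be decided in time $2^{o(x)}$. The reductions of [16] turn such a formula into a graph of bounded degree $\Delta$ with $\nu\le x(\log x)^{O(1)}$ edges. Knowing its maximum cut to within $c\nu$, for a constant $c>0$, decides the formula. By the constructive Theorem 26 of [17], this graph is a minor of a cubic lattice of side $L=O(\sqrt\nu)$.

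Put $J=1$ inside the connected set representing each vertex, $J=-1/\Delta$ on one bond for each edge, and $J=0$ elsewhere. Aligning the spins of one such set never raises the energy. So the groundstate energy is a known constant minus $2/\Delta$ times the maximum cut. The error allowed by (3) is at most $6\epsilon L^3$, which is small enough when $\epsilon$ is a small multiple of $1/L$. Replacing $\epsilon^{-2}$ in (4) by $\epsilon^{-2+\gamma}$, $\gamma>0$, would therefore decide the formula in time $2^{o(x)}$.

To summarize, exact optimization over a suitable family of clusters turns the approximately cubic heuristic of [4] into an almost linear algorithm. Its output is a true groundstate of an arbitrarily close system.

The result is asymptotic. The pattern lists are far too long for practical use, and we offer no new numerical value of $e^0$. If only the energy density is wanted, to a fixed accuracy, the block method suffices and is faster. The gain lies in (3) and its consequences, which that method does not provide.

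It remains open whether (3) can be reached in strictly linear time, and whether it can be reached in polynomial time for $d\ge4$, where a cluster meets a wall in surfaces.
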